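\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\FP}{\mathsf{FP}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Iso}{Iso}

\title{Chow forms in CH via traces and multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Splitting a variety into its equidimensional components is a basic task of elimination theory. Andrews, Garg, Oliveira, and Schost recently showed that the Chow forms of these components can be computed by polylogtime-uniform threshold circuits of constant depth and exponential size. This places several geometric problems in the counting hierarchy $\CH$.

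We give a short proof of their theorem. It uses no resultants, geometric resolutions, multivariate GCDs, or factor lifting. Our circuits are deterministic, whereas theirs need random inputs.

The main step finds the isolated solutions of a polynomial system. We add to the $i$th equation a high power of a polynomial in $x_i$ that vanishes at every candidate solution. The new system is zero-dimensional and has an explicit trace formula, and a candidate is isolated exactly when its multiplicity in the new system is small. The Chow form in each dimension is then a telescoping product over isolated solutions of linear sections.
\end{abstract}

\section{Introduction}

Given a system of polynomial equations, one would like to know whether it has a solution, what the dimension and degree of its solution set are, and which components that set has in each dimension. For a long time, the best unconditional bound for these problems was polynomial space. Several of them are now known to lie in the counting hierarchy $\CH=\PP\cup\PP^{\PP}\cup\cdots$. We review these results for rational equations and complex solutions.

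\paragraph{Hilbert Nullstellensatz and Dimension.}
Andrews, Garg, and Schost \cite{AGS26} built uniform constant-depth circuits for the multivariate resultant, and deduced that emptiness and dimension can be decided in $\CH$. The existential theory of the reals was later placed in $\CH$ as well \cite{Mei26,OAI26}.

\paragraph{Equidimensional Components and Degree.}
Giusti and Heintz \cite{GH91} computed the equidimensional decomposition in exponential size and polynomial depth. Jeronimo, Krick, Sabia, and Sombra \cite{JKSS04} computed the Chow forms of its parts in randomized single-exponential time. Andrews, Garg, Oliveira, and Schost \cite{AGOS26} computed these Chow forms in constant depth, which gives $\CH$ bounds for the degree and for membership in a component.

\paragraph{Summary of the State of the Art.}
The proof in \cite{AGOS26} is the only one we know of the constant-depth bound. In each dimension, it uses the resultant circuits of \cite{AGS26} to compute the Chow form of a limit variety, which contains the desired components along with excess ones. It puts this variety in Noether position and converts its Chow form to a geometric resolution. It then tests the resolution against the Chow forms of all higher dimensions using multivariate GCDs, and lifts the surviving factor back to a Chow form using power series. Several of these steps make random choices.

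\subsection{Our results}

We reprove the main technical theorem of \cite[Section~4.2]{AGOS26} without this machinery and without randomness.

\medskip\noindent\textbf{Setup.}
The forms $F_1,\dots,F_m\in\Q[x_0,\dots,x_n]$ define a variety $V\subseteq\bP^n$, and $V_k$ is the union of its irreducible components of dimension $k$. The Chow form $C_{V_k}$ is the squarefree polynomial in the coefficients of $k+1$ linear forms that vanishes exactly when these forms have a common zero on $V_k$ (see Fact~\ref{fact:chow}).

\begin{theorem}[Chow Form Circuits]\label{thm:main}
There is a polylogtime-uniform family of constant-depth threshold circuits, indexed by $n,m,d,h\ge1$, with the following properties.
\begin{itemize}
\item The input is the dense representation of forms $F_1,\dots,F_m\in\Q[x_0,\dots,x_n]$ of degree at most $d$. The numerators and denominators of their coefficients have at most $h$ bits.
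\item The output is the dense representation of $n+1$ polynomials with integer coefficients. They are nonzero integer multiples of $C_{V_0},\dots,C_{V_n}$.
\item The size is $(mh)^{O(1)}(d+1)^{\poly(n)}$.
\end{itemize}
\end{theorem}

The circuits of \cite{AGOS26} have the same size bound, but they read additional random integers and are correct with high probability. The consequences drawn there follow as before.

\begin{theorem}[Consequences in $\CH$]\label{thm:ch}
Given constant-free arithmetic circuits for $F_1,\dots,F_m$ and an integer $k$, one can
\begin{enumerate}
\item decide in $\CH$ whether $C_{V_k}$ vanishes at a given rational point,
\item decide in $\CH$ whether a given monomial occurs in $C_{V_k}$,
\item compute $\deg V_k$, and hence $\deg V$, in $\FP^{\CH}$, and
\item decide in $\CH$ whether a given rational point lies on $V_k$.
\end{enumerate}
Items 3 and 4 also hold for affine varieties.
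\end{theorem}

The only circuits we import for Theorem~\ref{thm:main} are those for integer arithmetic \cite{HAB02}. Everything else we quote for it is classical algebra. The results of \cite[Section~5]{AGOS26} on images of maps and approximate satisfiability (see also \cite{BSTW26,AHPS26}) need further arguments, and we do not treat them.

\subsection{Proof overview}

Call a system \emph{monic} if its $i$th equation is $x_i^e$ plus terms of lower degree. A monic system has finitely many solutions, and the power sums of a polynomial $w$ over these solutions are given by a closed formula. So we can compute in constant depth the polynomial whose roots are the values of $w$ at the solutions, counted with multiplicity. This is the only form of elimination we use. Two questions remain.
\begin{enumerate}
\item How can monic systems find the isolated solutions of a system that also has components of positive dimension?
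\item How do isolated solutions determine the Chow form of $V_k$?
\end{enumerate}

\paragraph{Solving item 1.}
Suppose we have $n$ equations $g_1,\dots,g_n$ of degree at most $d$ in $n$ variables. Canny's perturbation gives a monic univariate polynomial $q$ that vanishes at all coordinates of all isolated solutions. Call a solution a \emph{candidate} if its coordinates are roots of $q$. Some candidates may lie on larger components. To recognize them, take $N=d^n+1$ and consider
\[
q(x_1)^N+g_1=\dots=q(x_n)^N+g_n=0 .
\]
This system is monic, and at every candidate it agrees with $g$ up to terms of order $N$. An isolated solution has multiplicity less than $N$ by B\'ezout's inequality, and terms of order $N$ do not change that multiplicity. Every other candidate gets multiplicity at least $N$. For example, with $q(T)=T$ and $N=5$, the origin gets multiplicity $4$ when $g=(x_1^2,x_2^2)$ and multiplicity $7$ when $g=(x_1x_2,x_1^2)$. It is therefore enough to sort the roots of one univariate polynomial by multiplicity. The larger components are never computed.

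\paragraph{Solving item 2.}
Cut $V$ by $k$ generic hyperplanes. The isolated points of the section are exactly its points on $V_k$. They determine the factor by which $C_{V_k}$ changes when one of its $k+1$ arguments is replaced. Replacing the arguments one at a time gives $C_{V_k}(u)/C_{V_k}(a)$ as a product of $k+1$ such factors, which we compute in parallel. All generic coefficients are kept as variables, so no random choices are needed.

\subsection{Related work}

Most of our ingredients are known. The trace formula is classical residue theory \cite{AY83,CDS96}, and our proof of it is the B\'ezoutian argument of Scheja and Storch \cite{SS75}. Cattani, Dickenstein, and Sturmfels \cite{CDS96} exponentiate a series of traces to get zero-dimensional Chow forms. Meiburg \cite[Section~2]{Mei26} uses the same formula and Kronecker substitution to compute characteristic polynomials in $\CH$, and Section~\ref{sec:traces} is a version of that computation with parameters. Filtering roots and selecting them by multiplicity in constant depth are due to Andrews and Wigderson \cite{AW24}.

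The perturbation in Lemma~\ref{lem:candidates} is that of Canny \cite{Can90} and Ierardi \cite{Ier89}. Pogudin \cite{Pog24} studies the excess components that persist when the perturbation is varied. The telescoping product is a variant of the product formula of \cite[Proposition~2.5]{JKSS04}.

Comparing a truncated multiplicity with an a priori bound is the local dimension test of Bates, Hauenstein, Peterson, and Sommese \cite{BHPS09}; see also \cite[Section~2]{HSSV21}. That test treats one given point by linear algebra. What we add is the system $q(x_i)^N+g_i$, which runs the test at all candidates at once and is monic, so that traces replace the linear algebra. We do not know of an earlier use of this system.

\subsection{AI methodology}

An AI system found the argument and wrote this text. The proofs have not been checked by a human or formally verified.

\section{Preliminaries}

\subsection{Notation and conventions}

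Throughout, $K=\Q(y)$ is a field of rational functions in finitely many \emph{parameters} $y$. Circuits handle the parameters as variables. In proofs we regard them as algebraically independent complex numbers, so $K$ is a countable subfield of $\C$. \emph{New parameters} are algebraically independent over those already in use.

We write $\V(f)$ for the set of complex zeros of a list of polynomials $f$, and $\Iso(f)$ for the set of its isolated points. We write $[x^\alpha]w$ for the coefficient of $x^\alpha$ in $w$, and $|\alpha|=\sum_i\alpha_i$. Leading coefficients in several variables refer to the lexicographic order.

\subsection{Algebraic geometry}

For $p\in\C^n$, let $\cO_p$ be the local ring at $p$ and $\fm_p$ its maximal ideal. The \emph{multiplicity} of a system $g$ at $p$ is $\mu_p(g)=\dim_\C\cO_p/(g)$. A point of $\V(g)$ has finite multiplicity if and only if it is isolated. We use Gauss's lemma, Nakayama's lemma, Krull's principal ideal theorem, and the following three textbook facts.

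\begin{fact}[B\'ezout's inequality {\cite[Section~12.3]{Ful98}}]\label{fact:bezout}
If $g_1,\dots,g_n\in\C[x_1,\dots,x_n]$ have degree at most $d$, then $\mu_p(g)\le d^n$ for every $p\in\Iso(g)$.
\end{fact}

\begin{fact}[{\cite[Chapter~4, Section~2]{CLO05}}]\label{fact:stick}
If $\V(\Phi)\subseteq\C^n$ is finite, then multiplication by $w$ on $\C[x]/(\Phi)$ has characteristic polynomial $\prod_{p\in\V(\Phi)}(T-w(p))^{\mu_p(\Phi)}$.
\end{fact}

\begin{fact}[Chow forms {\cite[Chapter~3, Section~2]{GKZ94}}]\label{fact:chow}
Let $X\subseteq\bP^n$ be equidimensional of dimension $k$. There is a unique squarefree polynomial $C_X(u_0,\dots,u_k)$ with leading coefficient $1$, in $k+1$ blocks of $n+1$ variables, that vanishes exactly when the linear forms $u_0\cdot x,\dots,u_k\cdot x$ have a common zero on $X$. It is homogeneous of degree $\deg X$ in each block.
\end{fact}

We set $C_\emptyset=1$. Since $V_k$ is stable under all automorphisms of $\C$, uniqueness shows that $C_{V_k}$ has rational coefficients.

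\subsection{Uniform circuits for basic arithmetic operations}

A family of threshold circuits of size $S$ is \emph{polylogtime-uniform} if its gates have names of $O(\log S)$ bits, and its gate types, wires, numbers of inputs and outputs, and size bound can be determined in time polynomial in $\log S$ and the length of the index. Iterated addition, iterated multiplication, and division of binary integers have such circuits of constant depth and polynomial size \cite{HAB02}.

We store a rational function as a quotient of two dense integer polynomials, not necessarily in lowest terms. The next definition does all of our size bookkeeping.

\begin{definition}
Let $r,D\ge2$ and $H\ge1$. A list of rational functions has \emph{format} $(r,D,H)$ if it has at most $D$ entries in at most $r$ variables, and the numerators and denominators have degree at most $D$ and coefficients of at most $H$ bits. An operation on such lists is \emph{easy} if there is a constant $c$ such that, on inputs of format $(r,D,H)$,
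\begin{itemize}
\item it is computed by polylogtime-uniform threshold circuits of depth $c$ and size $(HD^{r^c})^c$, and
\item its output has format $(r^c,\,D^{r^c},\,HD^{r^c})$.
\end{itemize}
The roles of the variables are part of the index of the circuit.
\end{definition}

Composing a constant number of easy operations gives an easy operation. So does running $D^{r^{O(1)}}$ copies of one in parallel. Uniformity is preserved because a gate is named by its stage, its copy, and its name within that copy, and the wiring needs only arithmetic on these names. Testing for zero is an OR of the bits of a numerator. We may therefore branch on a quantity such as a degree, by running all branches in parallel and keeping the one selected by zero tests.

\begin{lemma}\label{lem:basic}
The following operations are easy.
\begin{enumerate}
\item Compute the sum or product of a list of rational functions, or the quotient of two.
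\item Given an element of $\Q(y,x)$ that lies in $\Q(y)[x]$, list its coefficients as quotients of elements of $\Z[y]$ with a common denominator.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider sums, products, and exact quotients of integer polynomials in $r$ variables. Let $\|P\|$ be the sum of the absolute values of the coefficients of $P$. This norm is subadditive and submultiplicative, and Mahler's inequality \cite{Mah62} gives $\|P/Q\|\le2^{r\deg P}\|P\|$ when $Q$ divides $P$. So we can fix powers of two $\Delta=D^{O(1)}$ and $b\le HD^{r^{O(1)}}$ such that the operands and the result have degree less than $\Delta$ and norm less than $2^{b-1}$. Apply the ring homomorphism
\[
\kappa(P)=P\bigl(2^b,2^{b\Delta},\dots,2^{b\Delta^{r-1}}\bigr),
\]
which is an iterated sum of shifted coefficients, and perform the operation on integers. If $P$ is the result, its coefficients, each increased by $2^{b-1}$, are the base-$2^b$ digits of $\kappa(P)+2^{b-1}\sum_{i<\Delta^r}2^{bi}$. Item 1 follows by taking the product of all denominators as a common denominator.

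For item 2, let the input be $P/Q$, and let $\gamma\in\Z[y]$ be the leading coefficient of $Q$ in $x$. The content of $Q$ over $\Z[y]$ divides $\gamma$, so $\gamma P/Q\in\Z[y,x]$ by Gauss's lemma. Compute this exact quotient and return its coefficients in $x$ over the denominator $\gamma$.
\end{proof}

It follows that we can easily take degrees, leading coefficients, and derivatives of polynomials over $K$, make them monic, and substitute for their variables. Item 2 also removes parameters on which a stored function does not depend. We use these operations without further comment.

\subsection{Computation and the counting hierarchy}

The next two facts are needed only for Theorem~\ref{thm:ch}.

\begin{fact}[{\cite[Section~4]{ABKM09}, \cite[Section~6]{AGS26}}]\label{fact:ch}
Consider an instance of length $L$.
\begin{enumerate}
\item The sign and any specified bit of an integer given by a division-free, constant-free arithmetic circuit can be decided in $\CH$.
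\item Let a polylogtime-uniform threshold circuit of constant depth and size $2^{\poly(L)}$ be specified by the instance. If its input bits can be decided in $\CH$, then so can its output bits.
\end{enumerate}
\end{fact}

\section{Monic systems and their characteristic polynomials}

A \emph{monic system} of degree $e\ge1$ over a commutative ring $R$ is a list $\Phi=(\Phi_1,\dots,\Phi_n)$ in $R[x_1,\dots,x_n]$ of the form
\[
\Phi_i=x_i^e-\phi_i,\qquad \deg\phi_i<e .
\]

\subsection{Traces}\label{sec:traces}

Put $\delta=(e-1,\dots,e-1)$ and $J=\det(\partial\Phi_i/\partial x_j)$. For $w\in R[x]$ define
\[
\lambda(w)=\sum_{\alpha\in\N^n}[x^{e\alpha+\delta}]\ w\,\phi_1^{\alpha_1}\cdots\phi_n^{\alpha_n}.
\]
Comparing degrees shows that only the terms with $|\alpha|\le\deg w-|\delta|$ can be nonzero.

\begin{lemma}\label{lem:trace}
The algebra $A=R[x]/(\Phi)$ is a free $R$-module of rank $e^n$. Multiplication by $w$ on $A$ has trace $\Tr(w)=\lambda(wJ)$.
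\end{lemma}

\begin{proof}
The linear map $\lambda$ has two properties.
\begin{enumerate}
\item[(a)] If $\deg w\le|\delta|$, then $\lambda(w)=[x^\delta]w$, since only $\alpha=0$ contributes.
\item[(b)] $\lambda$ vanishes on the ideal $(\Phi)$. Indeed, the terms of $\lambda(wx_i^e)$ with $\alpha_i=0$ are zero, and lowering $\alpha_i$ by one turns the others into the terms of $\lambda(w\phi_i)$.
\end{enumerate}
The monomials $x^\beta$ with all $\beta_i<e$ span $A$, because replacing $x_i^e$ by $\phi_i$ lowers the degree. Let $w$ be a nonzero combination of them, and let $x^\beta$ be a monomial of largest degree in $w$. Then $\lambda(wx^{\delta-\beta})=[x^\beta]w\ne0$ by (a), so $w\notin(\Phi)$ by (b). Hence these monomials form a basis.

Take a second set of variables $x'$. Changing one variable at a time, write
\[
\Phi_i(x)-\Phi_i(x')=\sum_j B_{ij}(x,x')\,(x_j-x_j'),
\]
where the $B_{ij}$ are divided differences, and let $B=\det(B_{ij})$. Then $B(x,x)=J$. As a polynomial in $x$, the entry $B_{ii}$ is $x_i^{e-1}$ plus terms of lower degree, and the off-diagonal entries have degree less than $e-1$. So $B$ is $x^\delta$ plus terms of lower degree in $x$. Writing $\lambda_x$ for $\lambda$ applied in the variables $x$, we get $\lambda_x(B)=1$ from (a).

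By Cramer's rule, each $(x_j-x_j')B$ lies in the ideal $(\Phi(x),\Phi(x'))$. Hence so does $(v(x)-v(x'))B$, for every $v\in R[x]$. Apply $\lambda_x$, use (b), and write $B=\sum_\nu\sigma_\nu(x)\tau_\nu(x')$. This gives
\[
v=\sum_\nu\lambda(v\sigma_\nu)\,\tau_\nu\quad\text{in }A .
\]
Multiplication by $w$ is therefore the sum of the maps $v\mapsto\lambda(vw\sigma_\nu)\tau_\nu$. Their traces are $\lambda(\tau_\nu w\sigma_\nu)$, and these add up to $\lambda(wJ)$.
\end{proof}

\begin{lemma}\label{lem:charpoly}
Given a monic system $\Phi$ over $K$ and $w\in K[x]$, it is easy to compute the characteristic polynomial of multiplication by $w$ on $K[x]/(\Phi)$.
\end{lemma}

\begin{proof}
Let $M=e^n$. Expand $J$ as a sum of $n!$ products, and compute $\Tr(w^i)=\lambda(w^iJ)$ for all $i\le M$ in parallel from the definition of $\lambda$. Newton's identities give
\[
\det(1-Tw)\equiv\sum_{j=0}^{M}\frac1{j!}\Bigl(-\sum_{i=1}^{M}\frac{\Tr(w^i)}{i}\,T^i\Bigr)^{j}\pmod{T^{M+1}},
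\]
and reversing the coefficients gives $\det(T-w)$. On inputs of format $(r,D,H)$ we have $n\le r$ and $e,\deg w\le D$. So the computation has a constant number of layers of sums, products, and coefficient extractions, each with $D^{r^{O(1)}}$ operands. Lemma~\ref{lem:basic} applies.
\end{proof}

\subsection{Filtering roots}

\begin{lemma}\label{lem:filter}
Given a monic system $\Phi$ over $K$ and $w,f_1,\dots,f_m\in K[x]$, it is easy to compute
\[
\prod_{p\in\V(\Phi)\cap\V(f)}(T-w(p))^{\mu_p(\Phi)} .
\]
\end{lemma}

\begin{proof}
Let $s$ be a new variable. Lemma~\ref{lem:charpoly} over $K(s)$ computes the characteristic polynomial of $w+\sum_{j=1}^m s^jf_j$. By Fact~\ref{fact:stick} it equals
\[
\prod_{p\in\V(\Phi)}\Bigl(T-w(p)-\sum_{j=1}^m s^jf_j(p)\Bigr)^{\mu_p(\Phi)} .
\]
The leading coefficient in $s$ of the expression in parentheses is $T-w(p)$ if $p\in\V(f)$, and is a nonzero constant otherwise. So we take the leading coefficient of the product in $s$ and make it monic in $T$.
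\end{proof}

\begin{lemma}\label{lem:low}
Given a monic $\chi\in K[T]$ and an integer $N\ge2$, it is easy to compute the product of $T-\theta$ over the distinct roots $\theta$ of $\chi$ that have multiplicity less than $N$.
\end{lemma}

\begin{proof}
We may assume $N\le\deg\chi+1$. For monic $P\in K[T]$, let $P\langle f_1,\dots,f_m\rangle$ be the monic factor of $P$ formed by the roots at which all $f_j$ vanish, with their multiplicities in $P$. A nonconstant $P$ is a monic system in one variable, so Lemma~\ref{lem:filter} computes this factor.

The polynomial $P=\chi/\chi\langle\chi',\dots,\chi^{(N-1)}\rangle$ retains exactly the roots of multiplicity less than $N$. If $P=1$, output $1$. Otherwise let $Q=P'/\deg P$ and output $P/Q\langle P\rangle$. This is correct because a root of $P$ of multiplicity $\mu$ has multiplicity $\mu-1$ in $Q$.
\end{proof}

\section{Computing Chow forms of equidimensional components}

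\subsection{Isolated points}

We need three lemmas. The first reduces to $n$ equations, the second finds the candidates, and the third tests them.

\begin{lemma}\label{lem:square}
Let $f_1,\dots,f_m\in K[x_1,\dots,x_n]$, let $z_1,\dots,z_n$ be new parameters, and put $g_i=\sum_{j=1}^m z_i^jf_j$ for $1\le i\le n$. Then $\V(f)\subseteq\V(g)$ and $\Iso(f)=\Iso(g)\cap\V(f)$.
\end{lemma}

\begin{proof}
The inclusion is clear, and it suffices to show that $\V(g)\setminus\V(f)$ is finite. Let $p$ be a point of this set. Each $z_i$ is a root of the nonzero polynomial $\sum_jf_j(p)T^j$, so it is algebraic over $K(p)$. Thus $K(p,z)$ has transcendence degree at most $n$ over $K$, which forces $p$ to be algebraic over $K(z)$. The set is therefore countable. A countable constructible subset of $\C^n$ is finite.
\end{proof}

\begin{lemma}\label{lem:candidates}
Given $g_1,\dots,g_n\in K[x_1,\dots,x_n]$, it is easy to compute a nonconstant monic $q\in K[T]$ that vanishes at every coordinate of every point of $\Iso(g)$.
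\end{lemma}

\begin{proof}
Let $d$ bound the degrees of the $g_i$. The system $\Phi_i=x_i^{d+1}-sg_i$ is monic over $K[s]$. For each $j$, use Lemma~\ref{lem:charpoly} to compute the characteristic polynomial $\chi_j(s,T)\in K[s,T]$ of $x_j$. Let $\nu_j$ be its degree in $s$, and let $q_j(T)\ne0$ be its leading coefficient in $s$. Output the monic multiple of $Tq_1\cdots q_n$.

Let $p\in\Iso(g)$. We show that $q_j(p_j)=0$. Let $Y$ be an irreducible component through $(0,p)$ of
\[
\{(t,x)\in\C^{n+1}: g_i(x)=t\,x_i^{d+1}\text{ for all }i\}.
\]
By Krull's theorem $\dim Y\ge1$. Since $p$ is isolated, $Y$ does not lie in the hyperplane $t=0$. By Cayley--Hamilton, $\chi_j(s,x_j)$ belongs to the ideal $(\Phi)$ of $K[s,x]$. So the polynomial $t^{\nu_j}\chi_j(1/t,x_j)$ vanishes at the points of $Y$ with $t\ne0$, and hence on all of $Y$. Its value at $(0,p)$ is $q_j(p_j)$.
\end{proof}

\begin{lemma}\label{lem:test}
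Let $g_1,\dots,g_n\in\C[x_1,\dots,x_n]$ have degree at most $d$, let $p\in\V(g)$, and let $N>d^n$. Suppose that $\Psi_i-g_i\in\fm_p^N$ for $1\le i\le n$. Then $p\in\Iso(g)$ if and only if $\mu_p(\Psi)<N$.
\end{lemma}

\begin{proof}
Write $\fm=\fm_p$. We claim that an ideal $I\subseteq\cO_p$ has codimension less than $N$ if and only if $I+\fm^N$ does. One direction is clear. For the other, suppose that $I+\fm^N$ has codimension less than $N$. Then the $N$ inclusions
\[
\cO_p\supseteq I+\fm\supseteq\dots\supseteq I+\fm^N
\]
are not all strict, so $I+\fm^j=I+\fm^{j+1}$ for some $j<N$. Nakayama's lemma gives $\fm^j\subseteq I$, whence $I=I+\fm^N$. This proves the claim.

Since $(\Psi)+\fm^N=(g)+\fm^N$, the claim shows that $\mu_p(\Psi)<N$ if and only if $\mu_p(g)<N$. By Fact~\ref{fact:bezout}, the latter holds exactly when $p$ is isolated.
\end{proof}

\begin{theorem}\label{thm:iso}
Given $f_1,\dots,f_m\in K[x_1,\dots,x_n]$ and new parameters $v=(v_1,\dots,v_n)$, it is easy to compute
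\[
\prod_{p\in\Iso(f)}(T-v\cdot p).
\]
\end{theorem}

\begin{proof}
Let $d\ge1$ bound the degrees of the $f_j$, and put $N=d^n+1$. The computation has four steps.
\begin{enumerate}
\item Form $g_1,\dots,g_n$ over $K(z)$ as in Lemma~\ref{lem:square}.
\item Compute $q\in K(z)[T]$ from $g$ by Lemma~\ref{lem:candidates}.
\item Form $\Psi_i=q(x_i)^N+g_i$. This system is monic, because $N\deg q>d$. Apply Lemma~\ref{lem:filter} over $K(z,v)$ to compute
\[
\chi(T)=\prod_{p\in\Gamma}(T-v\cdot p)^{\mu_p(\Psi)},\qquad\text{where }\Gamma=\V(\Psi)\cap\V(f).
\]
\item Apply Lemma~\ref{lem:low} to $\chi$ and $N$, and output the result.
\end{enumerate}
Each step is easy, since $N=D^{r^{O(1)}}$ on inputs of format $(r,D,H)$.

Because $g$ vanishes on $\V(f)$, the set $\Gamma$ consists of the points of $\V(f)$ whose coordinates are all roots of $q$. It contains $\Iso(f)$ by Lemmas~\ref{lem:square} and~\ref{lem:candidates}. At each $p\in\Gamma$ we have $\Psi_i-g_i=q(x_i)^N\in\fm_p^N$. So Lemmas~\ref{lem:square} and~\ref{lem:test} give
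\[
\Iso(f)=\{p\in\Gamma:\mu_p(\Psi)<N\}.
\]
The points of $\Gamma$ are algebraic over $K(z)$, and $v$ is algebraically independent over $K(z)$, so the values $v\cdot p$ are distinct. Thus $v\cdot p$ is a root of $\chi$ of multiplicity exactly $\mu_p(\Psi)$, and step 4 returns the stated product.
\end{proof}

\subsection{Constant-depth circuits for the Chow form}

We return to the projective variety $V$ defined by $F_1,\dots,F_m$. Fix $k$ and write $C=C_{V_k}$.

\begin{lemma}\label{lem:slice}
Let $\ell_0,\dots,\ell_k\in\C^{n+1}$ be vectors whose entries are jointly algebraically independent over $\Q$, and let $0\le j\le k$. Let $S\subseteq\C^{n+1}$ be the set of isolated solutions of
\begin{equation}\label{eq:slice}
F_1(x)=\dots=F_m(x)=0,\qquad \ell_j\cdot x=1,\qquad \ell_i\cdot x=0\quad(i\ne j).
\end{equation}
Then, for every $v\in\C^{n+1}$,
\[
C(\ell_0,\dots,\ell_{j-1},v,\ell_{j+1},\dots,\ell_k)=C(\ell_0,\dots,\ell_k)\prod_{p\in S}v\cdot p .
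\]
\end{lemma}

\begin{proof}
Let $\Lambda\subseteq\bP^n$ be cut out by the $k$ forms $\ell_i\cdot x$ with $i\ne j$, and let $V_{>k}=\bigcup_{i>k}V_i$. If the coefficients of a hyperplane are algebraically independent over a field of definition of a variety, then the hyperplane contains no component of that variety. Applying this to one hyperplane at a time shows that
\begin{itemize}
\item $\Lambda$ misses $V_0,\dots,V_{k-1}$ and $V_k\cap V_{>k}$, which have dimension less than $k$, and
\item $V_k\cap\Lambda$ is finite and misses the hyperplane $\ell_j\cdot x=0$.
\end{itemize}
By Krull's theorem, every component of $V_{>k}\cap\Lambda$ has positive dimension. So the isolated points of $V\cap\Lambda$ are the points of $V_k\cap\Lambda$. The system \eqref{eq:slice} describes $V\cap\Lambda$ in the chart $\ell_j\cdot x=1$, so $S$ contains exactly one representative of each of these points and nothing else.

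Let $G(v)$ be the left-hand side of the claimed identity, viewed as a polynomial in $v$. By the definition of $C$, its zero set is the union of the distinct hyperplanes $v\cdot p=0$ for $p\in S$. Since $C$ is squarefree, Gauss's lemma shows that $G$ is squarefree over $\Q(\ell_i:i\ne j)$. It stays squarefree over $\C$ because the characteristic is zero. Hence $G$ is a constant times $\prod_{p\in S}v\cdot p$, and setting $v=\ell_j$ identifies the constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first make the number of equations independent of $m$. Let $W$ be the rational matrix whose rows are the coefficient vectors of $F_1,\dots,F_m$, indexed by the $M\le(d+1)^{n+1}$ monomials of degree at most $d$. The matrices $W$ and $W^{\mathsf T}W$ have the same kernel over $\Q$, and hence the same row space. So we may replace the equations $F_i=0$ in \eqref{eq:slice} by the $M$ equations given by the rows of $W^{\mathsf T}W$. These need not be homogeneous, but the solution set of \eqref{eq:slice} is unchanged. Integer arithmetic computes them and clears their denominators in constant depth and size $\poly(m,h,M)$.

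We now treat all $k$ in parallel. Let $u_0,\dots,u_k,a_0,\dots,a_k$ be blocks of $n+1$ parameters. For $j=0,\dots,k$ in parallel, apply Theorem~\ref{thm:iso} to the system \eqref{eq:slice} with
\[
(\ell_0,\dots,\ell_k)=(u_0,\dots,u_{j-1},a_j,\dots,a_k),\qquad K=\Q(\ell_0,\dots,\ell_k),\qquad v=u_j,
\]
and let $E_j(T)$ be the output. By Lemma~\ref{lem:slice},
\[
E_j(0)=\pm\frac{C(u_0,\dots,u_{j-1},u_j,a_{j+1},\dots,a_k)}{C(u_0,\dots,u_{j-1},a_j,a_{j+1},\dots,a_k)} .
\]
The product of these quotients telescopes:
\[
E_0(0)\cdots E_k(0)=\pm\frac{C(u_0,\dots,u_k)}{C(a_0,\dots,a_k)} .
\]
This is a polynomial in $u$, and dividing it by its leading coefficient in $u$ gives $C(u)$. Item 2 of Lemma~\ref{lem:basic}, applied to all the variables, lists the coefficients of $C$ over a common nonzero integer denominator. We output their numerators.

Everything after the first paragraph is an easy operation on an input of format $(r,D,H)$, where
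\[
r=O(n^2),\qquad D=(d+1)^{O(n)},\qquad H=O(mhM).
\]
So the circuits are polylogtime-uniform, have constant depth, and have size $(mh)^{O(1)}(d+1)^{\poly(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ch}]
Let $L$ be the length of the instance. If the circuits divide by constants, carry numerators and denominators separately; this only scales the $F_i$. Then $n,m\le L$, and the degrees and coefficient lengths of the $F_i$ are at most $2^{\poly(L)}$. Let $\kappa$ be the substitution from the proof of Lemma~\ref{lem:basic}. By repeated squaring, each integer $\kappa(F_i)$ has an arithmetic circuit of size $\poly(L)$. Fact~\ref{fact:ch} now shows that the bits of the coefficients of the $F_i$ can be decided in $\CH$. By Theorem~\ref{thm:main}, the same holds for a nonzero multiple of $C=C_{V_k}$, and for the result of any easy operation applied to it.

Items 1 and 2 are an evaluation and a coefficient extraction, each followed by a zero test. For item 3, $\deg V_k$ is the degree of $C$ in $u_0$, an integer of $\poly(L)$ bits.

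For item 4, let $p$ be the given point. Choose $j$ with $p_j\ne0$, and let $\mathbf e_j$ be the $j$th unit vector. The map $u_i\mapsto p_ju_i-(u_i\cdot p)\,\mathbf e_j$ has as its image the space of linear forms vanishing at $p$. Make this substitution in every block of $C$. If $p\in V_k$, the result is identically zero. If $p\notin V_k$, then $k+1$ general hyperplanes through $p$ have no common point on $V_k$, and the result is nonzero.

Finally, let $U=\V(f)\subseteq\C^n$ be an affine variety given by polynomials of degree at most $d$. Use the forms $F_i=x_0^{d+1}f_i(x_1/x_0,\dots,x_n/x_0)$, which have the same coefficients as the $f_i$. The components of $V$ are the closures of the components of $U$, together with the hyperplane $x_0=0$ unless all $f_i$ are zero. This hyperplane contains no affine point, and it adds one to $\deg V_{n-1}$. Items 3 and 4 for $U$ follow.
\end{proof}

\end{document}
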